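# Matroid Prophet Inequalities under Negative Dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

In the matroid prophet inequality, a decision-maker observes random values one at a time and selects online an independent set of a matroid. For independent values, half of the expected offline optimum can be guaranteed. For a single selection, this guarantee has been known since 1987 to survive negative dependence. We determine which of the standard notions of negative dependence give a constant competitive ratio on every matroid.

Our main result is that negative upper orthant dependence suffices. It yields the ratio $1/(2e)$ on every matroid and $1/(4q+2)$ on intersections of $q$ matroids, with an algorithm that knows only the marginal distributions. The proof shows that every matroid has a chain of minors in which a union bound over circuits is effective. We also prove that negative association gives the optimal ratio $1/2$, that orthant dependence does not give $1/2$ even for one selection, and that lower orthant dependence alone gives no constant ratio.

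## 1 Introduction

Prophet inequalities measure the cost of making irrevocable decisions before all the data are known. In the basic model, a decision-maker selects one of $n$ independent values revealed in sequence, and can secure half of their expected maximum [18, 22]. Kleinberg and Weinberg [17] obtained the same guarantee when any independent set of a matroid can be selected. Some assumption on the joint distribution is necessary: for arbitrarily dependent values, the ratio falls to $1/n$ even with one selection [13].

Many selection problems have values that are dependent in a seemingly favorable direction. Retailers bidding for shelf space may share a fixed pool of customers, so that high demand at one means lower demand at the others. Job applicants may be sampled without replacement from a finite population. The requests reaching an online algorithm may come from a dependent rounding procedure, which guarantees that any set of requests is jointly present no more often than under independence [5]. In each case, large values make other large values less likely.

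Rinott and Samuel-Cahn [21] extended the single-choice prophet inequality to a class of such distributions that includes the negatively associated ones. We ask whether negative dependence also suffices for matroids, and how much of it is needed.

### 1.1 Formal problem and notation

Let $E$ be a finite set of items, with non-negative integrable values $X=(X_i)_{i\in E}$. We write $X_{-i}$ for the values of the items other than $i$.

**Definition 1.1 (Negative dependence).** The vector $X$

1. is *negatively upper orthant dependent* (NUOD) if, for all $A\subseteq E$ and all real $(t_i)_{i\in A}$,
$$\Pr(X_i>t_i\ \ \forall i\in A)\le\prod_{i\in A}\Pr(X_i>t_i);$$
2. is *negatively lower orthant dependent* (NLOD) if the same holds for the events $\{X_i\le t_i\}$;
3. is *negatively orthant dependent* (NOD) if it is both NUOD and NLOD;
4. has *weak negative regression* (WNR) if $\operatorname{Cov}(\mathbf 1_{X_i>t},\,g(X_{-i}))\le0$ for every item $i$, real $t$, and bounded measurable non-decreasing $g$.

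For binary vectors, NOD is also called negative cylinder dependence, and WNR is the notion of Qiu and Singla [20]. Both negative association [15] and negative regression imply WNR. By induction on $|A|$, WNR implies NOD.

**Matroids.** A matroid $M$ on $E$ has rank function $r$, closure operator $\operatorname{cl}$, and polytope
$$P(M)=\Big\{x\in[0,1]^E:\ \sum_{i\in A}x_i\le r(A)\ \ \forall A\subseteq E\Big\}.$$
We write $M|S$ for the restriction to $S$ and $M/S$ for the contraction of $S$. A circuit is a minimal dependent set, and a flat is a set equal to its closure. Loops can never be selected, so we assume that the input has none. For a vector $y$, we write $y^A=\prod_{i\in A}y_i$.

**The selection problem.** The items arrive one at a time. When $i$ arrives, the algorithm observes $X_i$ and irrevocably accepts or rejects it. The accepted set must stay independent in $M$. Its total value is $\mathsf{ALG}$, and the largest value of an independent set is $\mathsf{OPT}$.

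We also consider *$q$-matchoids*. Here several matroids are given on subsets of $E$, each item belongs to at most $q$ of them, and a set is feasible if its part in each matroid is independent. Intersections of $q$ matroids are a special case. We denote by $P$ the set of $x\in[0,1]^E$ whose restriction to each matroid lies in that matroid's polytope.

**Observation order.** Our algorithms know only the constraint and the marginal distributions. Their guarantees hold even if the order is chosen after all the values and the algorithm's coins have been drawn. Our upper bounds hold even if the order is fixed in advance and the algorithm knows both the order and the joint distribution.

**Definition 1.2 (Competitive ratio).** An algorithm is $\alpha$-competitive for a class of distributions if $\mathbb E[\mathsf{ALG}]\ge\alpha\,\mathbb E[\mathsf{OPT}]$ on every instance whose value distribution is in that class.

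### 1.2 Contributions

We decide, for each class in Definition 1.1, whether all matroids admit a constant competitive ratio. Table 1 summarizes the answers.

| Assumption on the values | Guarantee on every matroid | Upper bound | Theorem |
|---|---|---|---|
| Negative association, negative regression, or WNR | $1/2$ | $1/2$ | 4.2 |
| NOD or NUOD | $1/(2e)$ | $208/421<1/2$ | 4.1 |
| NLOD | no constant | $8/\log_2(\text{rank})$ | 4.3 |

*Table 1: Competitive ratios under negative dependence.*

The main result is the guarantee for NUOD values. To our knowledge, no constant ratio for general matroids was known under this assumption, or under NOD. The difficulty is that the algorithm must remain able to accept an item *conditionally on that item being valuable*. If this event is rare, the conditional distribution of the other values can be very different from their unconditional distribution. The orthant inequalities do not say that it is stochastically smaller.

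We handle all these conditional distributions at once, through a deterministic statement about matroids (Theorem 2.1). It bounds the total weight of the circuits through every item. The same statement gives an online contention resolution scheme under negative cylinder dependence (Corollary 3.2), and the ratio $1/(4q+2)$ for $q$-matchoids.

### 1.3 Related work

**Matroid prophet inequalities.** For independent values, Kleinberg and Weinberg [17] proved the ratio $1/2$ for one matroid and $1/(4q-2)$ for $q$ matroids. A nearly tight hardness result for intersections appears in [10]. Feldman, Svensson and Zenklusen [9] introduced online contention resolution schemes, and Lee and Singla [19] obtained the optimal constant for matroids. Running a greedy algorithm on a chain of minors is an idea that we take from [9]. Our choice of the chain and its analysis are different.

Recently, Kalantarzadeh and Pashkovich [16] obtained the ratio $1/2$ for independent values with fixed thresholds and a stricter matroid. See also MacRury, Nuti and Vondrák [23], and Abdi et al. [1] for value-dependent orders. The algorithm of Theorem 4.2 follows this approach. Our contribution to that theorem is the observation that WNR suffices for the analysis.

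**Negative dependence.** The single-choice theorem of [21] uses a conditional strengthening of NLOD. Dughmi [7] studied contention resolution for correlated distributions, and noted how little was known beyond product distributions. The closest positive result to ours is by Qiu and Singla [20]. They prove that WNR distributions dominate product distributions on submodular functions, and deduce an *offline* $(1-1/e)$-selectable contention resolution scheme for matroids. They also show that this dominance fails under negative cylinder dependence.

**Other relaxations of independence.** Immorlica, Singla and Waggoner [14] study linear correlations. Pairwise independence gives constant ratios for one selection [4] and for several classes of matroids [8, 12]. For general matroids, however, Dughmi, Kalayci and Patel [8] show that it gives only a ratio of order $1/\log(\text{rank})$. Theorem 4.3 adapts their idea of hiding linear dependencies among pairwise independent random vectors.

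## 2 From arbitrary matroids to matroids with small circuit sums

A greedy algorithm rejects an item only if it closes a circuit. The orthant inequalities bound the probability that all the items of a circuit are valuable. This suggests studying the *circuit sum*
$$\sigma_i(M,y)=\sum_{\substack{C\text{ circuit of }M\\ i\in C}}y^{C\setminus\{i\}}.$$

This sum can be large even when $y$ is a small multiple of a point of $P(M)$. Take the graphic matroid of an edge $i$ whose endpoints are also joined by $k$ disjoint paths of length two. Set $x_i=0$, and $x_j=1/2$ on the other edges. Then $x\in P(M)$, but $\sigma_i(M,bx)=kb^2/4$ is unbounded for every $b>0$. We therefore tighten the constraint first.

Given flats $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m=E$, we call
$$M'=\bigoplus_{k=1}^m\,(M|S_k)/S_{k-1}$$
a *refinement* of $M$. Every independent set of $M'$ is independent in $M$, because its part in $S_k\setminus S_{k-1}$ is independent even after all of $S_{k-1}$ is contracted.

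**Theorem 2.1.** *For every loopless matroid $M$, every $x\in P(M)$ and every $\lambda>0$, there is a refinement $M'$ of $M$ such that*
$$\sigma_i\big(M',\lambda e^{-\lambda}x\big)\le1-e^{-\lambda}\qquad\text{for all }i\in E.$$

Write $b=\lambda e^{-\lambda}$. As $\lambda\to0$, the bound is $b+O(b^2)$. This is optimal to first order, since $n$ parallel items with $x_i=1/n$ have circuit sums $b(1-1/n)$. The largest scaling that the theorem allows is $b=1/e$, and this is also optimal.

**Proposition 2.2.** *For every $b>1/e$ and every $\Lambda>0$, there are a uniform matroid $M$ and a point $x\in P(M)$ such that every refinement $M'$ has an item $i$ with $\sigma_i(M',bx)>\Lambda$.*

### 2.1 Sketch of the proof of Theorem 2.1

The chain of [9] controls the probability that a product sample spans an item. The general comparison between such probabilities and first-moment bounds loses a logarithmic factor [11], which here would depend on the rank. We work instead with the partition function
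$$Z(M)=\sum_{I\text{ independent}}(\lambda x)^I,$$
and contract a flat $S$ minimizing $e^{\lambda r(S)}Z(M/S)$.

The condition $x\in P(M)$ ensures that $S\ne E$. By minimality, contracting a further independent set $D$ divides the partition function by at most $e^{\lambda|D|}$. We then group the independent sets spanning $i$ according to the circuit that they form with $i$. Each circuit $C$ accounts for at least a fraction $(\lambda e^{-\lambda}x)^{C\setminus\{i\}}$ of the partition function, and the groups are disjoint. This bounds the circuit sums in $M/S$, and we continue inside $S$.

The extremal choice of $S$ resembles the choice of a spread link in the sunflower argument of [2]. Gibbs distributions on feasible sets are used in a different way for contention resolution in [3].

## 3 From circuit sums to online selection

Consider a $q$-matchoid. Let $\varphi_i:[0,\infty)\to[0,1]$ be non-decreasing functions, and assume that the vector $x_i=\mathbb E[\varphi_i(X_i)]$ belongs to $P$. For a parameter $\lambda>0$, we use the following algorithm.

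1. Before any arrival, replace each matroid by a refinement given by Theorem 2.1 for $x$ and $\lambda$.
2. When $i$ arrives, *mark* it with probability $\lambda e^{-\lambda}\varphi_i(X_i)$, using an independent coin.
3. Accept a marked item whenever the accepted set remains feasible for all the refinements.

Define
$$c_1=\frac1{2e},\qquad c_q=\frac1{4q+2}\quad(q\ge2).$$

**Proposition 3.1.** *There is a choice of $\lambda$, depending only on $q$, with the following property. If $X$ is NUOD, then for every item $i$ and every non-negative non-decreasing function $w$ with $\mathbb E[w(X_i)]<\infty$,*
$$\mathbb E\big[w(X_i)\mathbf 1_{i\text{ is accepted}}\big]\ge c_q\,\mathbb E\big[w(X_i)\varphi_i(X_i)\big].$$

Taking binary values, $\varphi_i(t)=\min(t,1)$ and $w=1$ gives a contention resolution scheme in the sense of [6, 9].

**Corollary 3.2.** *Let $R$ be a random subset of $E$ with marginals $x\in P$, such that $\Pr(A\subseteq R)\le x^A$ for all $A\subseteq E$. There is an online algorithm, depending only on the constraint and on $x$, that selects a feasible subset of $R$ containing each item $i$ with probability at least $c_qx_i$.*

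## 4 The prophet inequality under negative dependence

We now treat the three rows of Table 1. For each, we state the upper bound first, followed by the guarantee when there is one.

### 4.1 Upper orthant dependence

**Theorem 4.1.** *For NOD values, no algorithm has a competitive ratio larger than $208/421$, even on a rank-one matroid with four items. For NUOD values, there is a $1/(2e)$-competitive algorithm on every matroid, and a $1/(4q+2)$-competitive algorithm on every $q$-matchoid.*

The algorithm is that of Section 3, with $\varphi_i$ selecting the top quantile of $X_i$ prescribed by the usual ex-ante relaxation.

In the instance giving the upper bound, two moderate values precede a rare large one. Conditioning on the large value leaves the marginals of the moderate values unchanged, but makes them mutually exclusive. This respects all the orthant inequalities, yet makes it more likely that a tempting value appears first.

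### 4.2 Weak negative regression

WNR rules out this effect, because the event that the other items above a threshold span $i$ is non-decreasing in $X_{-i}$.

**Theorem 4.2.** *For WNR values, no algorithm has a competitive ratio larger than $1/2$, and this ratio is achieved on every matroid. The same holds under negative association and under negative regression.*

### 4.3 Lower orthant dependence

The condition used for a single selection in [21] concerns lower orthants. For matroids, the lower orthant inequalities alone are not enough.

**Theorem 4.3.** *For every integer $L\ge1$, there are a linear matroid of rank $2^{L+1}$, an NLOD value vector and a fixed order on which every algorithm satisfies*
$$\mathbb E[\mathsf{ALG}]\le\frac8{L+2}\,\mathbb E[\mathsf{OPT}].$$

The instance contains many selection problems with martingale values, each placed on a random affine line over a large field. A set of items fixed in advance barely detects these lines, which lets us verify all the lower orthant inequalities.

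## 5 Conclusion

Among the standard notions of negative dependence considered here, those that imply the upper orthant inequalities give a constant prophet inequality on every matroid, and the lower orthant inequalities alone do not. Weak negative regression recovers the ratio $1/2$ of independent values, whereas orthant dependence does not. The main tool is a refinement in which every item has a small circuit sum. It is computed from the marginals and works for all compatible NUOD distributions simultaneously.

### Limitations and future work

**The optimal constant under orthant dependence.** We locate the ratios for NOD and NUOD values between $1/(2e)$ and $208/421$, but do not determine them. We also do not know whether the two ratios are equal.

**Computing the refinement.** Theorem 2.1 gives a finite construction, which minimizes a weighted partition function over flats. We do not prove that it can be carried out in polynomial time. Once the chain is known, the online phase needs only rank computations.

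## A From arbitrary matroids to matroids with small circuit sums

### A.1 Proof of Theorem 2.1

We argue by induction on $|E|$. The empty case is trivial, so assume $E\neq\emptyset$, and hence $r(E)\ge1$. Set $z=\lambda x$ and $K=e^\lambda$. For a minor $N$ of $M$, let
$$Z(N)=\sum_{I\text{ independent in }N}z^I.$$
The empty set contributes $1$, so $Z(N)\ge1$.

**Choice of a flat.** Let $S\subseteq E$ minimize
$$\Phi(S)=K^{r(S)}Z(M/S).$$
The sets $S$ and $\operatorname{cl}(S)$ have the same rank, and their contractions have the same independent sets. We may therefore take $S$ to be a flat.

If $x\ne0$, then
$$\Phi(\emptyset)=Z(M)\le\prod_{i\in E}(1+\lambda x_i)<\exp\Big(\lambda\sum_{i\in E}x_i\Big)\le K^{r(E)}=\Phi(E).$$
If $x=0$, then $\Phi(\emptyset)=1<\Phi(E)$. In both cases $S\ne E$.

Let $N=M/S$, which is loopless because $S$ is a flat. If $D$ is independent in $N$, then $r(S\cup D)=r(S)+|D|$. The inequality $\Phi(S\cup D)\ge\Phi(S)$ thus reads
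$$Z(N/D)\ge K^{-|D|}Z(N).\tag{1}$$

**Circuit sums in the contraction.** Fix $i\in E\setminus S$. Let $\mathcal B$ be the family of independent sets $I$ of $N$ such that $I\cup\{i\}$ is dependent. The independent sets of $N/\{i\}$ are independent in $N$ and lie outside $\mathcal B$. By (1) with $D=\{i\}$,
$$\sum_{I\in\mathcal B}z^I\le Z(N)-Z(N/\{i\})\le(1-K^{-1})Z(N).\tag{2}$$

For $I\in\mathcal B$, the set $I\cup\{i\}$ contains exactly one circuit $C$, and this circuit contains $i$. Writing $D=C\setminus\{i\}$, the set $I\setminus D$ is independent in $N/D$.

Conversely, let $C$ be a circuit of $N$ containing $i$, let $D=C\setminus\{i\}$, and let $J$ be independent in $N/D$. Then $i\notin J$, since $i$ is a loop of $N/D$. The set $D\cup J$ is independent in $N$, belongs to $\mathcal B$, and has $C$ as its associated circuit.

These two maps are inverse to each other. Using (1) again,
$$\sum_{I\in\mathcal B}z^I=\sum_{C\ni i}z^{C\setminus\{i\}}\,Z\big(N/(C\setminus\{i\})\big)\ \ge\ Z(N)\sum_{C\ni i}(z/K)^{C\setminus\{i\}},\tag{3}$$
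where $C$ ranges over the circuits of $N$. Since $z/K=\lambda e^{-\lambda}x$, inequalities (2) and (3) give
$$\sigma_i(N,\lambda e^{-\lambda}x)\le1-e^{-\lambda}.$$

**Induction.** The restriction of $x$ to $S$ lies in $P(M|S)$, so $M|S$ has a refinement $M''$ satisfying the theorem. The flats of $M|S$ are flats of $M$, hence $M'=M''\oplus N$ is a refinement of $M$. Every circuit of a direct sum is a circuit of one summand, so the bound holds for every item of $M'$. $\square$

### A.2 Proof of Proposition 2.2

Let $M$ be the uniform matroid of rank $k$ on $n>k$ items, and let $x_i=k/n$. Its proper flats have fewer than $k$ items. The last summand of any refinement is therefore uniform of some rank $j\in\{1,\dots,k\}$, on $n-k+j$ items. Each of its items has circuit sum
$$\binom{n-k+j-1}{j}\Big(\frac{bk}{n}\Big)^j\ \xrightarrow[n\to\infty]{}\ \frac{(bk)^j}{j!}.$$
The limit is log-concave in $j$, so it is at least $\min\{bk,(bk)^k/k!\}$. For $b>1/e$, this minimum tends to infinity with $k$ by Stirling's formula. It suffices to take $k$ large, and then $n$ large. $\square$

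## B From circuit sums to online selection

### B.1 Auxiliary lemma

We use the following standard form of the upper orthant inequalities.

**Lemma B.1.** *If $X$ is NUOD and the functions $\psi_i$ are non-negative and non-decreasing, then for every $A\subseteq E$,*
$$\mathbb E\Big[\prod_{i\in A}\psi_i(X_i)\Big]\le\prod_{i\in A}\mathbb E[\psi_i(X_i)].$$

*Proof.* By taking limits in the thresholds, the upper orthant inequalities also hold when some events $\{X_i>t_i\}$ are replaced by $\{X_i\ge t_i\}$. Each event $\{\psi_i(X_i)>s_i\}$ is empty or has one of these two forms. Hence
$$\Pr(\psi_i(X_i)>s_i\ \ \forall i\in A)\le\prod_{i\in A}\Pr(\psi_i(X_i)>s_i).$$
Integrating over $(s_i)\in[0,\infty)^A$ and applying Tonelli's theorem gives the claim. $\square$

### B.2 Proof of Proposition 3.1

Let $b=\lambda e^{-\lambda}$, and let $R$ be the set of marked items. We draw each item's coin in advance, so that $R$ does not depend on the order. The accepted set is feasible for the refinements, and hence for the original matroids.

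Let $\mathcal C_i$ be the family of circuits containing $i$ in any of the refinements. Since $i$ belongs to at most $q$ matroids, Theorem 2.1 gives
$$\sum_{C\in\mathcal C_i}(bx)^{C\setminus\{i\}}\le q(1-e^{-\lambda}).\tag{4}$$

If $i$ is marked and rejected, then it closes a circuit with previously accepted items, all of which are marked. Thus, for every realization and every order,
$$\mathbf 1_{i\text{ is accepted}}\ge\mathbf 1_{i\in R}-\sum_{C\in\mathcal C_i}\mathbf 1_{C\subseteq R}.\tag{5}$$

Set $W=\mathbb E[w(X_i)\varphi_i(X_i)]$, so that $\mathbb E[w(X_i)\mathbf 1_{i\in R}]=bW$. The marks are independent given $X$, and $w\varphi_i$ is non-negative and non-decreasing. By Lemma B.1, for $C\in\mathcal C_i$,
$$\mathbb E[w(X_i)\mathbf 1_{C\subseteq R}]=\mathbb E\Big[b\,w(X_i)\varphi_i(X_i)\prod_{j\in C\setminus\{i\}}b\,\varphi_j(X_j)\Big]\le bW\,(bx)^{C\setminus\{i\}}.$$
Multiplying (5) by $w(X_i)$, taking expectations and using (4), we obtain
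$$\mathbb E\big[w(X_i)\mathbf 1_{i\text{ is accepted}}\big]\ge\lambda e^{-\lambda}\big(1-q(1-e^{-\lambda})\big)\,W.$$

For $q=1$, the coefficient is $\lambda e^{-2\lambda}$, which equals $1/(2e)$ at $\lambda=1/2$.

For $q\ge2$, take $\lambda=\ln(1+\frac1{2q})$. The inequality $\ln(1+y)\ge2y/(2+y)$ for $y\geq 0$ gives $\lambda\ge2/(4q+1)$. The coefficient is then at least
$$\frac2{4q+1}\cdot\frac{2q}{2q+1}\cdot\frac{q+1}{2q+1}=\frac1{4q+2}\cdot\frac{8q^2+8q}{8q^2+6q+1}\ge\frac1{4q+2}.\qquad\square$$

## C The prophet inequality under negative dependence

### C.1 Proof of Theorem 4.1

**Upper bound.** Fix $\varepsilon\in(0,3/4)$, and let $J$ be a Bernoulli variable with mean $\varepsilon$. Define binary variables $B_1,B_2$ as follows.

- Given $J=0$, they are independent, each with mean $1/4$.
- Given $J=1$, the pair $(B_1,B_2)$ equals $(1,0)$, $(0,1)$ and $(0,0)$ with probabilities $1/4$, $1/4$ and $1/2$.

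One item can be selected, and the values arrive in the order
$$X_0=\frac{13}{16},\qquad X_1=B_1,\qquad X_2=B_2,\qquad X_3=\frac{3J}{4\varepsilon}.$$

Each $B_i$ is independent of $J$, and $\operatorname{Cov}(B_1,B_2)=-\varepsilon/16$. This gives both orthant inequalities for every pair. For the triple,
$$\Pr(B_1=B_2=J=1)=0,\qquad\Pr(B_1=B_2=J=0)=(3/4)^2(1-\varepsilon).$$
Neither probability exceeds the corresponding product of marginals. Since $X_0$ is constant, $X$ is NOD.

Consider a deterministic algorithm that rejects $X_0$. We bound the contribution of three disjoint events to its expected reward.

- On $\{B_1=1\}$, accepting $X_1$ contributes $1/4$. Continuing contributes at most $(1-\varepsilon)/16$ from $B_2=1$, where $J=0$, and at most $\frac\varepsilon4\cdot\frac3{4\varepsilon}=\frac3{16}$ from $B_2=0$. In either case the contribution is at most $1/4$.
- On $\{(B_1,B_2)=(0,1)\}$, accepting $X_2$ contributes $(3+\varepsilon)/16$, and waiting contributes at most $3/16$.
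- On $\{(B_1,B_2)=(0,0)\}$, the contribution is at most $\frac\varepsilon2\cdot\frac3{4\varepsilon}=\frac38$.

The total is at most $(13+\varepsilon)/16$. This bound also covers accepting $X_0$ and, by averaging, randomized algorithms. On the other hand,
$$\mathbb E[\mathsf{OPT}]=\frac34+(1-\varepsilon)\Big(\frac7{16}+\frac9{16}\cdot\frac{13}{16}\Big)\ \xrightarrow[\varepsilon\to0]{}\ \frac{421}{256}.$$
Letting $\varepsilon\to0$ gives the upper bound $208/421$.

**Lower bound.** Let $F_i^{-1}$ be the quantile function of $X_i$, and define
$$g_i(y)=\int_0^yF_i^{-1}(1-s)\,ds.$$
This function is continuous on $[0,1]$, and $\mathbb E[X_i\mathbf 1_H]\le g_i(\Pr(H))$ for every event $H$. Let $x$ maximize $\sum_ig_i(x_i)$ over $P$. This choice depends only on the constraint and the marginals.

Let $I^*$ be an optimal feasible set, with ties broken by a fixed rule, and let $x_i^*=\Pr(i\in I^*)$. Then $x^*\in P$, so
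$$\mathbb E[\mathsf{OPT}]=\sum_i\mathbb E[X_i\mathbf 1_{i\in I^*}]\le\sum_ig_i(x_i^*)\le\sum_ig_i(x_i).$$

If $x_i\in\{0,1\}$, let $\varphi_i$ be the constant $x_i$. Otherwise, let $\varphi_i(t)=\mathbf 1_{t>\theta_i}+\beta_i\mathbf 1_{t=\theta_i}$, with $\theta_i$ and $\beta_i\in[0,1]$ chosen so that $\mathbb E[\varphi_i(X_i)]=x_i$. In all cases $\varphi_i$ is non-decreasing and $\mathbb E[X_i\varphi_i(X_i)]=g_i(x_i)$.

Applying Proposition 3.1 with $w(t)=t$ and summing over the items gives
$$\mathbb E[\mathsf{ALG}]\ge c_q\sum_ig_i(x_i)\ge c_q\,\mathbb E[\mathsf{OPT}].$$
Since $c_1=1/(2e)>1/6$, both stated guarantees follow. $\square$

### C.2 Proof of Theorem 4.2

**Upper bound.** Independent values belong to all three classes, so the classical example applies. Let $X_1=1$, and let $X_2$ equal $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise. With one selection, $\mathbb E[\mathsf{ALG}]\le1$ and $\mathbb E[\mathsf{OPT}]=2-\varepsilon$.

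**Thresholds.** We follow the fixed-threshold approach of [16, 23, 1], and give the construction in full. Let $u_i(T)=\mathbb E[(X_i-T)_+]$, which is continuous and non-increasing in $T$.

Start from $S_0=\emptyset$. Given a flat $S_{k-1}\ne E$, let $T_k$ be the least $T\ge0$ such that
$$\sum_{i\in A}u_i(T)\le T\,r_{M/S_{k-1}}(A)\qquad\text{for all }A\subseteq E\setminus S_{k-1}.\tag{6}$$
It exists because $M/S_{k-1}$ is loopless and the values are integrable.

Some non-empty set satisfies (6) with equality at $T_k$. This follows from continuity if $T_k>0$, and holds for every set if $T_k=0$. Let $E_k$ be an inclusion-maximal such set. Adding to it an item in its closure preserves equality, so $E_k$ is a flat of $M/S_{k-1}$. Hence $S_k=S_{k-1}\cup E_k$ is a flat of $M$.

The process ends with $S_m=E$. Let $M_k=(M|S_k)/S_{k-1}$, and let $d_k\ge1$ be its rank. By construction,
$$\sum_{i\in E_k}u_i(T_k)=T_kd_k.\tag{7}$$

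The thresholds are non-increasing. Indeed, applying (6) to $E_k\cup E_{k+1}$ and subtracting (7) gives $\sum_{i\in E_{k+1}}u_i(T_k)\le T_kd_{k+1}$. If $T_{k+1}>T_k$, then
$$T_{k+1}d_{k+1}=\sum_{i\in E_{k+1}}u_i(T_{k+1})\le T_kd_{k+1},$$
which is a contradiction.

**Value of the optimum.** Set $T_{m+1}=0$. For every independent set $I$,
$$\sum_kT_k|I\cap E_k|=\sum_k(T_k-T_{k+1})|I\cap S_k|\le\sum_k(T_k-T_{k+1})\,r(S_k)=\sum_kT_kd_k.$$
Using $X_i\le T_k+(X_i-T_k)_+$ for $i\in E_k$, together with (7), we obtain
$$\mathbb E[\mathsf{OPT}]\le2\sum_kT_kd_k.\tag{8}$$

**Reward of the algorithm.** The algorithm accepts $i\in E_k$ if $X_i\ge T_k$ and the accepted items of $E_k$ remain independent in $M_k$. Its output is independent in a refinement of $M$.

Fix $k$, let $R=\{i\in E_k:X_i\ge T_k\}$, and write $r_k$ and $\operatorname{cl}_k$ for the rank and closure in $M_k$. In every order, the algorithm accepts a basis of $R$. Such a basis contains each $i\in R$ with $i\notin\operatorname{cl}_k(R\setminus\{i\})$. The reward from $E_k$ therefore satisfies
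$$\mathsf{ALG}_k\ge T_k\,r_k(R)+\sum_{i\in E_k}(X_i-T_k)_+\,h_i,\qquad h_i=\mathbf 1_{i\notin\operatorname{cl}_k(R\setminus\{i\})}.$$

The variable $h_i$ is a non-increasing function of $X_{-i}$. By WNR,
$$\mathbb E[(X_i-T_k)_+h_i]=\int_{T_k}^\infty\mathbb E[\mathbf 1_{X_i>t}\,h_i]\,dt\ge u_i(T_k)\,\mathbb E[h_i]\ge u_i(T_k)\Pr(i\notin\operatorname{cl}_k(R)).$$
Moreover, (7) and inequality (6) for $A=\operatorname{cl}_k(R)$ give, for every realization,
$$\sum_{i\in E_k\setminus\operatorname{cl}_k(R)}u_i(T_k)\ge T_kd_k-T_k\,r_k(R).$$
It follows that $\mathbb E[\mathsf{ALG}_k]\ge T_kd_k$. Summing over $k$ and comparing with (8) completes the proof. $\square$

### C.3 Proof of Theorem 4.3

**The instance.** Let $N=2^L$ and $d=2N$. A *slot* is a triple $s=(\ell,u,h)$ with $0\le\ell\le L$, $1\le u\le2^{L-\ell}$ and $h\in\{1,2\}$. We call $\ell$ its level, and denote by $m$ the number of slots.

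Let $p>m$ be a prime, to be chosen large in terms of $L$. Fix pairwise disjoint sets $H_s\subseteq\mathbb F_p$ of size $\lfloor p/m\rfloor$, one for each slot. The items are the pairs $(s,v)$ with $v\in\mathbb F_p^d\setminus\{0\}$, and the item $(s,v)$ is represented by the vector $v$. This defines a linear matroid of rank $d$. The items arrive in a fixed order of non-decreasing level.

Draw the following objects independently and uniformly:

- vectors $a_k,b_k\in\mathbb F_p^d$ for $1\le k\le N$;
- a chain $\{1,\dots,N\}=U_0\supset U_1\supset\dots\supset U_L$ with $|U_\ell|=2^{L-\ell}$;
- a scalar $t_s\in H_s$ for each slot;
- one *silent* slot $s^*$.

The slot $s=(\ell,u,h)$ is *attached* to the $u$-th smallest element $k$ of $U_\ell$, and we set $Y_s=a_k+t_sb_k$. The item $(s,v)$ is *active* if $s\ne s^*$ and $Y_s=v$. Its value is $2^\ell$ if it is active, and $0$ otherwise.

**The values are NLOD.** Condition on the chain and the scalars. For $s\ne s'$, the vectors $Y_s$ and $Y_{s'}$ are independent and uniform. This is clear if the slots are attached to different indices, and otherwise follows from $t_s\ne t_{s'}$.

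Thus each item is active with probability $\pi=(1-1/m)p^{-d}$. Two items of the same slot are never both active. Two items of different slots are both active with probability
$$(1-2/m)\,p^{-2d}=(1-\delta)\pi^2,\qquad\delta=(m-1)^{-2}.$$

For a set $A$ of items, let $V(A)$ be the probability that none of them is active. Each value has only two possible outcomes, so NLOD amounts to
$$V(A)\le(1-\pi)^{|A|}\qquad\text{for all }A.\tag{9}$$
Write $\mu=\pi|A|$, and note that $\mu\le m$.

*Case $\mu\le3\delta$.* We have $\binom{|A|}3\pi^3\le\frac\mu3\binom{|A|}2\pi^2\le\delta\binom{|A|}2\pi^2$. The Bonferroni inequalities give
$$V(A)\le1-\mu+(1-\delta)\binom{|A|}2\pi^2\le1-\mu+\binom{|A|}2\pi^2-\binom{|A|}3\pi^3\le(1-\pi)^{|A|}.$$

*Case $\mu>3\delta$.* Let $A_s=\{v:(s,v)\in A\}$ and $\rho_s=|A_s|p^{-d}$, so that $(1-1/m)\sum_s\rho_s=\mu$. Let $\hat\rho_s$ be the probability that $Y_s\in A_s$, conditionally on the chain and on all the vectors $a_k,b_k$.

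Given the chain, $\hat\rho_s$ is an average of $|H_s|$ pairwise independent indicators with mean $\rho_s$. Hence
$$\mathbb E|\hat\rho_s-\rho_s|\le\eta:=\lfloor p/m\rfloor^{-1/2}.$$
Given the chain and the vectors $a_k,b_k$, the variables $Y_s$ are mutually independent. Therefore
$$V(A)=\frac1m\sum_{s'}\mathbb E\Big[\prod_{s\ne s'}(1-\hat\rho_s)\Big]\le\frac1m\sum_{s'}\prod_{s\ne s'}(1-\rho_s)+m\eta.$$
The main term satisfies
$$\frac1m\sum_{s'}\prod_{s\ne s'}(1-\rho_s)=\prod_s(1-\rho_s)+\sum_{s'}\frac{\rho_{s'}}m\prod_{s\ne s'}(1-\rho_s)\le\prod_s\Big(1-\rho_s+\frac{\rho_s}m\Big)\le\Big(1-\frac\mu m\Big)^m.$$
The first inequality follows by expanding the product, and the second is the inequality of arithmetic and geometric means.

On the compact interval $[3\delta,m]$, the function $e^{-\mu}-(1-\mu/m)^m$ is at least a positive constant depending only on $m$. As $p\to\infty$, we have $m\eta\to0$, and $(1-\pi)^{\mu/\pi}\to e^{-\mu}$ uniformly on this interval. Hence, for $p$ large enough, (9) holds for all the sets in this case as well.

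**Reward of any algorithm.** Let $\mathcal G_\ell$ be the $\sigma$-field generated by the vectors $a_k,b_k$, the scalars, the silent slot, the algorithm's coins, and $U_0,\dots,U_\ell$. All decisions up to level $\ell$ are $\mathcal G_\ell$-measurable. Given $\mathcal G_\ell$, the set $U_{\ell+1}$ is a uniformly random half of $U_\ell$. Thus, for each $k$,
$$W_\ell^k=2^\ell\,\mathbf 1_{k\in U_\ell}$$
is a non-negative martingale with mean $1$.

The active items of the slots attached to $k$ lie in the span of $a_k$ and $b_k$, so at most two of them are accepted. For $j\in\{1,2\}$, let $\tau_{k,j}$ be the level at which the $j$-th of them is accepted, or $L$ if there is no such acceptance. This is a bounded stopping time, and the corresponding reward is at most $W^k_{\tau_{k,j}}$. By optional stopping,
$$\mathbb E[\mathsf{ALG}]\le\sum_{k=1}^N\sum_{j=1}^2\mathbb E\big[W^k_{\tau_{k,j}}\big]=2N.$$

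**Value of the optimum.** The $d$ vectors $a_k,b_k$ are linearly independent with probability at least $1-\sum_{j\ge1}p^{-j}\ge1/2$. Suppose that this occurs.

For each $k$, consider the last level $\ell$ with $k\in U_\ell$. At least one of the two slots attached to $k$ at that level is not silent, and we take its active item. The resulting $N$ items form an independent set of value
$$\sum_{\ell=0}^{L-1}2^{L-\ell-1}\,2^\ell+2^L=\frac{N(L+2)}2.$$
Thus $\mathbb E[\mathsf{OPT}]\ge N(L+2)/4$, and $\mathbb E[\mathsf{ALG}]\le\frac8{L+2}\,\mathbb E[\mathsf{OPT}]$. $\square$
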